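\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\Ko}{\mathcal K^n_o}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A short proof of uniqueness for nearly constant $L_p$ curvature, $p\in[0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"or\"oczky and Saroglou showed that for $p\in[0,1)$, the $L_p$ Minkowski problem has exactly one solution if the prescribed density is $C^\alpha$ close to $1$. We derive this theorem from Minkowski's inequality, the Alexandrov--Fenchel inequality and a Poincar\'e--Beckner inequality on the sphere. The argument applies directly to non-smooth convex bodies, whose boundary may contain the origin. It uses neither the regularity theory of the Monge--Amp\`ere equation nor the uniqueness theorem for constant density, and it reproves the latter for $p\in[0,1)$.
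\end{abstract}

\section{Introduction}

Let $n\geq2$, and let $\Ko$ be the family of compact convex sets in $\R^n$ that have interior points and contain the origin $o$, possibly on the boundary. We use $B^n$ for the unit ball, $V$ for volume, $\Ha$ for Hausdorff measure, and $\sigma$ for the uniform probability measure on $\Sn$. Integrals with no domain indicated are over $\Sn$. The symbols $\nabla$, $\nabla^2$, $\Delta$ refer to the sphere, and $D$ is the gradient in $\R^n$.

The support function $h_K(x)=\max_{y\in K}\langle x,y\rangle$ of $K\in\Ko$ is differentiable at $\sigma$-almost every $x\in\Sn$. At such a point,
$$Dh_K(x)=h_K(x)x+\nabla h_K(x)$$
is the only point of $K$ with exterior normal $x$. The surface area measure $S_K$ is the image of $\Ha$ on $\partial K$ under the Gauss map $\nu_K$. It satisfies $\int x\,dS_K(x)=o$ and $\int h_K\,dS_K=nV(K)$. We refer to Schneider \cite{Sch14} for these facts and for mixed volumes.

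For $p<1$, the $L_p$ surface area measure of Lutwak \cite{Lut93} is $dS_{p,K}=h_K^{1-p}\,dS_K$. Given a function $g$ on $\Sn$, the $L_p$ Minkowski problem is to find $K\in\Ko$ with
\begin{equation}\label{measure}
dS_{p,K}=g\,d\Ha .
\end{equation}
If $h=h_K$ is $C^2$ on $\Sn$, then \eqref{measure} reads
\begin{equation}\label{MA}
h^{1-p}\det(\nabla^2h+h\,{\rm Id})=g.
\end{equation}

The study of constant $g$ goes back to Firey \cite{Fir74}. For $-n<p<1$, the only solution is then a centered ball; see Andrews \cite{And99}, Brendle, Choi, Daskalopoulos \cite{BCD17} and Saroglou \cite{Sar22}. Nearly constant $g$ was treated by Chen, Huang, Li, Liu \cite{CHLL20} for symmetric bodies, and by Chen, Feng, Liu \cite{CFL22} for $n=3$, $p=0$. Our purpose is to give a simple proof of the general result.

\begin{theorem}[B\"or\"oczky, Saroglou \cite{BoS24}]\label{main}
Let $n\geq2$, $\alpha\in(0,1)$ and $p\in[0,1)$. There is $\eta=\eta(n,\alpha,p)>0$ with the following property. Whenever $\|g-1\|_{C^\alpha(\Sn)}<\eta$, exactly one $K\in\Ko$ satisfies \eqref{measure}, and $h_K$ is a positive $C^{2,\alpha}$ solution of \eqref{MA}.
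\end{theorem}

The proof in \cite{BoS24} bounds the diameter of solutions by an affine blow-up. A degenerating sequence would produce a body whose $L_p$ surface area measure is uniform on a great subsphere, and a theorem of Saroglou rules this out. The uniqueness theorem for constant $g$ and Caffarelli's $C^{2,\alpha}$ estimates then complete the argument. An extension to $p\in(-1,0)$ and to dual curvature measures, which we do not consider, is due to B\"or\"oczky, Chen, Liu, Saroglou \cite{BCLS}.

The work closest to ours is Hu, Ivaki \cite{HuI}. For $p=0$ and smooth bodies with the origin in the interior, they obtain a short proof of the diameter bound from an inequality of Ivaki, Milman \cite{IvM23}. They also recover the case of constant $g$ when $-n<p\leq0$. For $p>0$, their computation leaves an uncontrolled positive multiple of $p\|c\|^2$, where $c$ is the mean of $Dh_K$ with respect to the cone volume measure. We start from the same inequality, and show how to close the argument for every $p\in[0,1)$.

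\begin{theorem}\label{stability}
Let $n\geq2$ and $p\in[0,1)$. If $K_m\in\Ko$ satisfy $dS_{p,K_m}=g_m\,d\Ha$ and $\|g_m-1\|_\infty\to0$, then $h_{K_m}\to1$ uniformly on $\Sn$.
\end{theorem}

In particular, $B^n$ is the only solution for $g\equiv1$. The new idea is to use that $c\in K$, so that $\ell(x)=\langle c,x\rangle$ satisfies $\ell\leq h$ for $h=h_K$. After rescaling $K$, we find a function $\phi\geq0$, vanishing only at $1$, for which the inequality of Ivaki and Milman and the Poincar\'e--Beckner inequality give
$$\int h\,\phi(h)\,d\sigma\leq\int\ell\,\phi(h)\,d\sigma+\mbox{a small error}.$$
Together with $\ell\leq h$, this forces $h$ to be close to $1$. If $o\in\partial K$, then $S_K$ may have mass on $\{h=0\}$ that \eqref{measure} does not see, but this mass enters with a favorable sign.

The second simplification concerns uniqueness near the ball. We compare an arbitrary solution with the regular one by means of mixed volumes, so no $C^2$ estimate is needed. The mechanism is that the eigenvalue of $-\Delta$ following $n-1$ is $2n$. This gap also underlies the local results near the ball of Colesanti, Livshyts, Marsiglietti \cite{CLM17} and Kolesnikov, Milman \cite{KoM22}.

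Section~\ref{secIM} establishes the inequality of Ivaki and Milman without smoothness assumptions. Theorem~\ref{stability} is proved in Section~\ref{secStab}, and Theorem~\ref{main} in Section~\ref{secUnique}. From now on, $n\geq2$ and $p\in[0,1)$ are fixed.

\section{The inequality of Ivaki and Milman for non-smooth bodies}\label{secIM}

In this section and the next, we consider $K\in\Ko$ such that
\begin{equation}\label{pinch}
dS_{p,K}=\lambda g\,d\sigma,\qquad\mbox{where }\lambda>0\mbox{ and }1\leq g\leq1+\eps\leq2 .
\end{equation}
Write $h=h_K$. Since $S_{p,K}$ vanishes on $\{h=0\}$, we have $h>0$ almost everywhere. Set
$$d\mu=\frac{h\,dS_K}{nV(K)}=\frac{h^pg\,d\sigma}{\int h^pg\,d\sigma},\qquad c=\int Dh\,d\mu .$$
As $\mu$ is a probability measure and $Dh$ takes values in $K$, we have $c\in K$.

\begin{proposition}\label{IM}
If $K\in\Ko$ satisfies \eqref{pinch}, then
$$\int h^p\|Dh-c\|^2\,d\sigma\leq(1+\eps)\int h^p\Big(h^2-\frac{p+1}{n-1}\|\nabla h\|^2\Big)\,d\sigma .$$
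\end{proposition}

For smooth bodies with $h>0$, this follows from \cite[Lemma 3.2]{IvM23} by bounding the density, as is done in \cite{HuI} for $p=0$. To cover all of $\Ko$, we replace second derivatives by differences. For $a\in\R^n$, and $x\in\Sn$ at which $h$ is positive and differentiable, let
$$E_a(x)=h\Big(\frac{x}{h(x)}+a\Big)-1-\langle Dh(x),a\rangle .$$
Choose $R$ with $K\subset RB^n$. The function $h$ is convex and $R$-Lipschitz, and at $x/h(x)$ it has value $1$ and gradient $Dh(x)$. Hence $0\leq E_a\leq2R\|a\|$, and $E_a(x)=o(\|a\|)$ as $a\to o$ for fixed $x$.

We use Minkowski's inequality \cite[Theorem 7.2.1]{Sch14}: for any convex bodies $K$ and $M$,
\begin{equation}\label{Mink}
\frac1n\int h_M\,dS_K\geq V(K)^{\frac{n-1}n}V(M)^{\frac1n}.
\end{equation}

\begin{lemma}\label{lower}
For $v\in\Sn$ and $t\to0^+$,
$$\int E_{tv}\,d\mu\geq\frac{(n-1)t^2}2\int\langle Dh-c,v\rangle^2\,d\mu+o(t^2).$$
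\end{lemma}

\begin{proof}
Let $\|a\|<1/R$, and let $M$ be the convex hull of the image of $K$ under $y\mapsto e^{\langle y,a\rangle}y$. This map is injective on $K$, since it preserves rays from $o$ and is increasing on each of them within $RB^n$. Its Jacobian is $e^{n\langle y,a\rangle}(1+\langle y,a\rangle)=\frac1n\,{\rm div}(e^{n\langle y,a\rangle}y)$. Thus
$$V(M)\geq\frac1n\int_{\partial K}e^{n\langle y,a\rangle}\langle y,\nu_K(y)\rangle\,d\Ha(y)=V(K)\int e^{n\langle Dh,a\rangle}\,d\mu ,$$
where the last step uses that $h$ is differentiable $\mu$-almost everywhere.

If $h(x)=0$, then $h_M(x)=0$. If $h(x)>0$ and $y\in K$, then $s\leq e^{s-1}$ gives
$$e^{\langle y,a\rangle}\Big\langle y,\frac x{h(x)}\Big\rangle\leq\exp\Big(\Big\langle y,\frac x{h(x)}+a\Big\rangle-1\Big)\leq\exp\Big(h\Big(\frac x{h(x)}+a\Big)-1\Big).$$
So $h_M\leq h\,e^{\langle Dh,a\rangle+E_a}$ almost everywhere. Taking $a=tv$ and $\xi=\langle Dh,v\rangle$, we deduce from \eqref{Mink} that
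$$\int e^{t\xi+E_{tv}}\,d\mu\geq\Big(\int e^{nt\xi}\,d\mu\Big)^{1/n}.$$
Put $m_j=\int\xi^j\,d\mu$. By dominated convergence, the left side is
$$1+tm_1+\int E_{tv}\,d\mu+\frac{t^2}2m_2+o(t^2).$$
The right side is $1+tm_1+\frac{t^2}2\big(nm_2-(n-1)m_1^2\big)+O(t^3)$. Since $m_1=\langle c,v\rangle$, the lemma follows.
\end{proof}

\begin{lemma}\label{upper}
Let $K\in\Ko$ satisfy $K\subset RB^n$ and $h>0$ almost everywhere, and let $e_1,\dots,e_n$ be an orthonormal basis. There are $C,t_0>0$, depending only on $n,p,R$, such that for $0<t<t_0$,
$$\sum_{i=1}^n\int h^pE_{te_i}\,d\sigma\leq(1+Ct)\frac{t^2}2\int h^p\big((n-1)h^2-(p+1)\|\nabla h\|^2\big)\,d\sigma .$$
\end{lemma}

\begin{proof}
Approximate $K$ by bodies in $2RB^n$ with positive smooth support functions. The gradients converge wherever $h$ is differentiable, so for fixed $t$, both sides converge by dominated convergence. We may therefore assume that $h$ is positive and smooth.

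As $\partial_i^2h$ is $(-1)$-homogeneous, Taylor's formula gives
$$E_{te_i}(x)=h(x)\int_0^t(t-s)\,\partial_i^2h(y_s)\,ds,\qquad y_s=x+sh(x)e_i .$$
Let $w_s=y_s/\|y_s\|$. With constants depending only on $n$ and $R$, the map $x\mapsto w_s$ is $O(s)$-close to the identity in $C^1$. For small $s$, it is thus a diffeomorphism of $\Sn$ with Jacobian $1+O(s)$. Moreover, $\|y_s\|=1+O(s)$ and $|h(y_s)-h(x)|\leq Rsh(x)$, whence $h(x)=(1+O(s))h(w_s)$. Since $\partial_i^2h\geq0$, changing variables yields
$$\int h(x)^{p+1}\partial_i^2h(y_s)\,d\sigma(x)\leq(1+Cs)\int h^{p+1}\partial_i^2h\,d\sigma .$$
It remains to integrate in $s$, sum over $i$ using $\sum_i\partial_i^2h=\Delta h+(n-1)h$ on $\Sn$, and integrate by parts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{IM}]
Sum Lemma~\ref{lower} over $v=e_1,\dots,e_n$. As $E_{te_i}\geq0$ and $1\leq g\leq1+\eps$, we get
$$\frac{(n-1)t^2}2\int h^p\|Dh-c\|^2\,d\sigma\leq(1+\eps)\sum_{i=1}^n\int h^pE_{te_i}\,d\sigma+o(t^2).$$
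Apply Lemma~\ref{upper}, divide by $(n-1)t^2/2$, and let $t\to0^+$.
\end{proof}

\section{Closeness to the ball and the proof of Theorem~\ref{stability}}\label{secStab}

We keep the notation of Section~\ref{secIM} and write $\ell(x)=\langle c,x\rangle$. Since $c\in K$, we have $\ell\leq h$. Theorem~\ref{stability} will be a quick consequence of the next estimate.

\begin{proposition}\label{key}
There are $R,C\geq1$, depending only on $n$ and $p$, such that if $K\in\Ko$ satisfies \eqref{pinch} and $\int h^{p+1}\,d\sigma=1$, then $K\subset RB^n$ and
$$\int(h-\ell)(h-1)^2\,d\sigma\leq C\eps .$$
\end{proposition}

We recall the Poincar\'e--Beckner inequality on the sphere: for $1\leq q<2$ and $u\in H^1(\Sn)$,
\begin{equation}\label{Beckner}
\int u^2\,d\sigma-\Big(\int|u|^q\,d\sigma\Big)^{2/q}\leq\frac{2-q}{n-1}\int\|\nabla u\|^2\,d\sigma .
\end{equation}
The case $q=1$ is the usual Poincar\'e inequality. For $1<q<2$, see Dolbeault, Esteban, Kowalczyk, Loss \cite[Theorem 1 and Proposition 4]{DEKL13}, where it is deduced from the logarithmic Sobolev inequality by the short argument of Beckner \cite{Bec89}. We apply it to the function
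$$\phi(t)=t^{p+1}+\frac{1+p}{1-p}\,t^{p-1}-\frac2{1-p},\qquad t>0 .$$

\begin{lemma}\label{phi}
If $h$ is Lipschitz on $\Sn$, positive almost everywhere, and $\int h^{p+1}\,d\sigma=1$, then
$$\int h\,\phi(h)\,d\sigma\leq\frac{p+1}{n-1}\int h^p\|\nabla h\|^2\,d\sigma .$$
\end{lemma}

\begin{proof}
Take $u=h^{(p+2)/2}$ and $q=\frac{2(p+1)}{p+2}\in[1,2)$ in \eqref{Beckner}, so that $\int u^q\,d\sigma=1$. This gives
$$\frac{p+1}{n-1}\int h^p\|\nabla h\|^2\,d\sigma\geq\frac{2(p+1)}{p+2}\Big(\int h^{p+2}\,d\sigma-1\Big)=\int\big(h\,\phi(h)+\psi(h)\big)\,d\sigma ,$$
where the equality uses $\int h^{p+1}\,d\sigma=1$, and
$$\psi(t)=\frac p{p+2}\,t^{p+2}-2t^{p+1}-\frac{1+p}{1-p}\,t^p+\frac2{1-p}\,t+\frac2{p+2}.$$
Now $\psi(1)=\psi'(1)=0$ and $\psi''(t)=p(p+1)t^{p-2}(t-1)^2\geq0$. Hence $\psi\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
For $y\in K$, we have $\int\max\{\langle x,y\rangle,0\}\,d\sigma(x)\leq\int h\,d\sigma\leq1$. Thus $K\subset RB^n$ with $R=R(n)\geq1$, and $h$, $\|Dh\|$, $\|c\|$ are at most $R$. Below, the constants in $O(\eps)$ depend only on $n$ and $p$. Let
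$$G=\int h^p\|\nabla h\|^2\,d\sigma,\qquad P=\int h^{p+1}\ell\,d\sigma .$$

First we compare $G$ and $P$. The definition of $c$ gives $\int h^p\langle Dh-c,c\rangle\,d\sigma=O(\eps)$. Also, $\Delta\ell=-(n-1)\ell$ gives $\int h^p\langle\nabla h,\nabla\ell\rangle\,d\sigma=\frac{n-1}{p+1}P$. Since $Dh=hx+\nabla h$ and $c=\ell x+\nabla\ell$, it follows that
$$\int h^p\|Dh-c\|^2\,d\sigma=\int h^p\langle Dh-c,Dh\rangle\,d\sigma+O(\eps)=\int h^{p+2}\,d\sigma+G-\frac{n+p}{p+1}P+O(\eps).$$
By Proposition~\ref{IM}, this is at most $\int h^{p+2}\,d\sigma-\frac{p+1}{n-1}G+O(\eps)$. Therefore
\begin{equation}\label{GP}
\frac{p+1}{n-1}\,G\leq P+O(\eps).
\end{equation}

Next, $h-\ell\geq0$ on all of $\Sn$, including the set $\{h=0\}$, and $\int\ell\,dS_K=0$. Hence
$$\int(h-\ell)h^{p-1}\,d\sigma\leq\frac1\lambda\int_{\{h>0\}}(h-\ell)\,dS_K\leq\frac1\lambda\int h\,dS_K\leq(1+\eps)\int h^p\,d\sigma .$$
So $\ell h^{p-1}$ is integrable, and as $\int h^p\,d\sigma\leq1$,
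\begin{equation}\label{center}
\int\ell\,h^{p-1}\,d\sigma\geq-\eps .
\end{equation}

Using Lemma~\ref{phi}, then \eqref{GP}, and then \eqref{center} together with $\int\ell\,d\sigma=0$, we obtain
$$\int h\,\phi(h)\,d\sigma\leq\frac{p+1}{n-1}\,G\leq P+O(\eps)\leq\int\ell\,\phi(h)\,d\sigma+O(\eps).$$
That is, $\int(h-\ell)\phi(h)\,d\sigma\leq O(\eps)$. Finally, $\phi(1)=0$ and $\phi'(t)=(p+1)t^{p-2}(t+1)(t-1)$, where the factor in front of $t-1$ is at least $t^{p-1}\geq1/R$ on $(0,R]$. Thus $\phi(t)\geq(t-1)^2/(2R)$ on this interval, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
Write $K_m=r_mM_m$, where $r_m>0$ is chosen so that $h_m=h_{M_m}$ satisfies $\int h_m^{p+1}\,d\sigma=1$. For large $m$, the body $M_m$ satisfies \eqref{pinch} with $\eps=\eps_m\to0$. Let $\ell_m$ be the associated linear function. By Proposition~\ref{key}, the functions $h_m$ and $\ell_m$ are uniformly bounded and uniformly Lipschitz. Any uniform limit $(h,\ell)$ of a subsequence satisfies
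$$h\geq0,\qquad h\geq\ell,\qquad\int h^{p+1}\,d\sigma=1,\qquad(h-\ell)(h-1)^2\equiv0 .$$

Since $\int(h-\ell)\,d\sigma=\int h\,d\sigma>0$, there is $x_0$ with $\ell(x_0)<h(x_0)$, and then $h(x_0)=1$. The set $\Omega=\{x\in\Sn:\ell(x)<1\}$ is an open cap or the whole sphere, so it is connected. It is the disjoint union of the relatively closed sets $\Omega\cap\{h=1\}$ and $\Omega\cap\{h=\ell\}$, and the first contains $x_0$. Hence $h=1$ on $\Omega$. Outside $\Omega$, we have $h\geq\ell\geq1$. The normalization now forces $h\equiv1$.

Consequently $h_m\to1$ uniformly. From $r_m^{n-p}\,nV(M_m)=\int h_m^pg_m\,d\Ha$ we conclude that $r_m\to1$.
\end{proof}

\section{Uniqueness near the ball and the proof of Theorem~\ref{main}}\label{secUnique}

In the following statement, only one of the two bodies is assumed to be regular.

\begin{proposition}\label{local}
There is $\delta=\delta(n,p)>0$ such that if $K,L\in\Ko$ satisfy
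$$\|h_K-1\|_\infty\leq\delta,\qquad\|h_L-1\|_{C^2(\Sn)}\leq\delta,\qquad S_{p,K}=S_{p,L},$$
then $K=L$.
\end{proposition}

We need two standard facts about mixed volumes. For convex bodies $M$ and $L$, let $V_i$ be the mixed volume of $i$ copies of $M$ and $n-i$ copies of $L$. The Alexandrov--Fenchel inequality \cite[Theorem 7.3.1]{Sch14} gives $V_i^2\geq V_{i-1}V_{i+1}$ for $1\leq i\leq n-1$, and hence
\begin{equation}\label{AF}
\frac{V_2}{V_1}\geq\frac{V_n}{V_{n-1}} .
\end{equation}
Next, suppose that $h_L$ is $C^2$, and let $U$ be the cofactor matrix of $\nabla^2h_L+h_L{\rm Id}$, with $U=1$ if $n=2$. Then $u=h_M-h_L$ satisfies
\begin{equation}\label{quad}
n(2V_1-V_0-V_2)=\frac1{n-1}\int\big(\langle U\nabla u,\nabla u\rangle-u^2\,{\rm tr}\,U\big)\,d\Ha .
\end{equation}
For smooth support functions, this is the mixed discriminant formula for mixed volumes \cite[Section 5.3]{Sch14}, integrated by parts using that $U$ is divergence free. The general case follows by approximating $h_L$ in $C^2$ and $M$ in the Hausdorff metric.

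\begin{proof}[Proof of Proposition~\ref{local}]
The constants in $O(\delta)$ depend only on $n$ and $p$, and $\|\cdot\|_2$ is the norm of $L^2(\Ha)$. We have $U={\rm Id}+O(\delta)$, and $dS_L=f\,d\Ha$ with $f=1+O(\delta)$. Choose $r=1+O(\delta)$ so that $M=rK$ and $u=h_M-h_L$ satisfy $\int u\,dS_L=0$. Then $V_0=V_1$, $u=O(\delta)$, and all $V_i$ equal $(1+O(\delta))V(B^n)$.

The assumption $S_{p,K}=S_{p,L}$ becomes $dS_M=r^{n-p}(1+u/h_L)^{p-1}\,dS_L$. By the mean value theorem, there is a function $\omega=1+O(\delta)$ such that
\begin{equation}\label{diff}
dS_M-r^{n-p}\,dS_L=-(1-p)\,\omega u\,d\Ha .
\end{equation}
Integrating $x$ against \eqref{diff} gives $\int x\,\omega u\,d\Ha=o$, and we also have $\int fu\,d\Ha=0$. So the components of $u$ in the spherical harmonics of degrees $0$ and $1$ have norm $O(\delta)\|u\|_2$. All other eigenvalues of $-\Delta$ are at least $2n$, and therefore $\|\nabla u\|_2^2\geq(2n-O(\delta))\|u\|_2^2$. Now \eqref{quad} yields
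$$n(V_1-V_2)\geq\Big(\frac{n+1}{n-1}-O(\delta)\Big)\|u\|_2^2 .$$
On the other hand, integrating $u$ against \eqref{diff} gives
$$n(V_{n-1}-V_n)=-\int u\,dS_M=\big(1-p+O(\delta)\big)\|u\|_2^2 .$$
By \eqref{AF}, we have $V_1-V_2\leq\frac{V_1}{V_{n-1}}(V_{n-1}-V_n)$. Since $\frac{n+1}{n-1}>1\geq1-p$, this forces $u=0$ if $\delta$ is small. Thus $L=rK$, and $S_{p,K}=S_{p,L}$ gives $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\delta\in(0,1/4)$ be as in Proposition~\ref{local}. The left side of \eqref{MA} defines a $C^1$ map from a neighborhood of $1$ in $C^{2,\alpha}(\Sn)$ to $C^\alpha(\Sn)$. It sends $1$ to $1$, and its derivative there is $\Delta+(n-p)$. As $n-1<n-p<2n$, the number $n-p$ is not an eigenvalue of $-\Delta$, so this derivative is an isomorphism by linear Schauder theory.

By the inverse function theorem, if $\eta$ is small and $\|g-1\|_{C^\alpha}<\eta$, then \eqref{MA} has a solution $k\in C^{2,\alpha}(\Sn)$ with $\|k-1\|_{C^2}\leq\delta$. Both $k$ and $\nabla^2k+k\,{\rm Id}$ are positive, so $k=h_L$ for a body $L\in\Ko$ that satisfies \eqref{measure}.

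By Theorem~\ref{stability}, we can decrease $\eta$, depending only on $n$, $\alpha$ and $p$, so that every solution $K\in\Ko$ of \eqref{measure} satisfies $\|h_K-1\|_\infty\leq\delta$. Proposition~\ref{local} then shows that $K=L$.
\end{proof}

\end{document}
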